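# On the Maximum Capacity of Correlated MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large spatial correlation can make the ergodic capacity of a multiple-input multiple-output (MIMO) Rayleigh-fading channel. The receiver knows the channel, the transmitter uses equal power allocation, and the covariance matrix of the channel entries is arbitrary apart from its trace. We prove a closed-form upper bound valid for all numbers of antennas and every signal-to-noise ratio. For arrays of equal size, the bound is the exact maximum, and it is attained only by channels that split into parallel scalar Rayleigh channels. For arrays of unequal size, splitting into parallel branches is in general *not* optimal. The bound is then the capacity of a *geometric* eigenvalue distribution, and explicit channels built from polynomial multiplication approach it at every aspect ratio as the arrays grow. We also give tight upper and lower bounds in terms of the transmit and receive correlation matrices alone. They show how far a true channel can depart from its doubly correlated (Kronecker) model.

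## I. Introduction

The capacity of a multiple-input multiple-output (MIMO) link in rich scattering grows in proportion to the number of antennas [1], [2]. Its value, however, depends on how the fading is correlated across the arrays, and correlation is usually regarded as an impairment. This view is correct for the doubly correlated, or Kronecker, model [3], [4]. Under equal power allocation, the ergodic capacity of that model is largest for independent and identically distributed (i.i.d.) fading [5]. Shin, Win, Lee, and Chiani [6] derived its exact capacity statistics and quantified the loss due to each correlation matrix.

Measured channels need not have separable correlation, and the Kronecker model often underestimates their capacity [7]–[9]. Oestges and Paulraj [10] observed that some correlations raise the ergodic capacity *above* the i.i.d. value. Özcelik and Oestges [11] studied a family of such "diagonally correlated" channels and evaluated its capacity. Nonseparable models have also been treated by large-system analysis and by approximation [12]–[14]. These works evaluate given models. They leave a basic question unanswered: *which correlation is best, and how much can it gain?* Jensen's inequality bounds the answer by the capacity of an unfaded channel, but this bound is never attained. We know of no earlier bound that holds for every covariance matrix and is tight.

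In this paper, we answer the question exactly for equal arrays, and asymptotically in the array size for every other aspect ratio. Our main results are the following.

- We prove a closed-form upper bound on the ergodic capacity of *every* Rayleigh-fading channel, at every signal-to-noise ratio (SNR). For equal arrays it is the maximum, and we identify all maximizers.
- For unequal arrays, we construct channels that approach the bound. Their eigenvalues become geometrically distributed on an equally spaced grid.
- We bound the capacity from above and below using only the transmit and receive correlation matrices. The upper bound is attained whenever the two matrices have the same spectrum. The lower bound is asymptotically tight when both are identity matrices.

The proofs use Gaussian integration by parts, a standard tool for random matrices [15], [16], and a damped form of the continuous operator-scaling flow of [17]. The step that makes them work together is to replace the logarithm by an exponential integral, for which integration by parts gives a first-order inequality along the flow. The closest mathematical antecedents are the noncommutative Khintchine inequalities. Buchholz [18] showed that commuting coefficients are extremal for even moments, and Haagerup and Musat [19] used anticommuting coefficients to obtain sharp lower bounds for the trace norm.

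Section II sets up the model, and Section III presents the bounds and the extremal channels. Section IV examines the high-SNR regime, Section V gives numerical values, and Section VI concludes.

We write $\dagger$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\mathbf I$ for an identity matrix. The digamma function is $\psi$, and $\gamma\approx0.5772$ is Euler's constant. Capacities are in nats/s/Hz.

## II. Preliminaries: Definitions and Models

### A. Complex Gaussian Matrices with Arbitrary Covariance

Every zero-mean circularly symmetric Gaussian matrix $\mathbf G\in\mathbb C^{m\times n}$ can be written as

$$
\mathbf G=\sum_{i=1}^{d}g_i\mathbf A_i, \tag{1}
$$

where the $g_i$ are i.i.d. $\mathcal{CN}(0,1)$ and the $\mathbf A_i$ are deterministic. Its one-sided second moments and its power are

$$
\mathbf\Psi=\mathbb E\{\mathbf G^\dagger\mathbf G\}=\sum_i\mathbf A_i^\dagger\mathbf A_i,\qquad
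\tilde{\mathbf\Psi}=\mathbb E\{\mathbf G\mathbf G^\dagger\}=\sum_i\mathbf A_i\mathbf A_i^\dagger,\qquad
P=\operatorname{tr}\mathbf\Psi=\operatorname{tr}\tilde{\mathbf\Psi}. \tag{2}
$$

**Definition 1 (Parallel Matrix).** The matrix $\mathbf G$ is *parallel* if $\mathbf G=\mathbf U\mathbf D\mathbf V^\dagger$, where $\mathbf U$ and $\mathbf V$ are deterministic unitary matrices and $\mathbf D$ vanishes off its main diagonal. The diagonal entries of $\mathbf D$ may be dependent.

### B. Channel Model and Ergodic Capacity

Consider the link $\mathbf y=\mathbf H\mathbf x+\mathbf n$ with $n_{\rm T}$ transmit antennas, $n_{\rm R}$ receive antennas, and white Gaussian noise. We call $\mathbf H$ a *Rayleigh channel* if it has the form (1) and

$$
\mathbb E\|\mathbf H\|^2=n_{\rm T}n_{\rm R}. \tag{3}
$$

No other assumption is made on its covariance, which may be singular. The transmit and receive correlation matrices are

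$$
\mathbf\Psi_{\rm T}=\frac1{n_{\rm R}}\mathbb E\{\mathbf H^\dagger\mathbf H\},\qquad
\mathbf\Psi_{\rm R}=\frac1{n_{\rm T}}\mathbb E\{\mathbf H\mathbf H^\dagger\},
$$

with eigenvalues $\lambda_{{\rm T},i}$ and $\lambda_{{\rm R},j}$. The Kronecker model is one of many channels having these two matrices.

With channel knowledge at the receiver, equal power allocation, and average SNR $\eta>0$ per receive antenna, the ergodic capacity is [2]

$$
\bar C=\mathbb E\ln\det\Big(\mathbf I+\frac{\eta}{n_{\rm T}}\mathbf H\mathbf H^\dagger\Big). \tag{4}
$$

Let $C^\star$ be the supremum of $\bar C$ over all Rayleigh channels of the given size. Put

$$
n_{\rm S}=\min\{n_{\rm T},n_{\rm R}\},\quad n_{\rm L}=\max\{n_{\rm T},n_{\rm R}\},\quad
\theta=\frac{n_{\rm S}}{n_{\rm L}},\quad p=\frac{\eta\,n_{\rm R}}{n_{\rm S}},
$$

so that $p$ is the mean SNR per eigenmode.

**Definition 2 (Extremal Eigenvalue).** For $0<\theta<1$, let $\xi_\theta=(1-\theta)(1+N)$, where $N$ is geometric with $\Pr\{N\ge j\}=\theta^j$ for $j=0,1,\dots$. Let $\xi_1$ be exponential with unit mean. In both cases $\mathbb E\,\xi_\theta=1$. Define $U_\theta(p)=\mathbb E\ln(1+p\,\xi_\theta)$, that is,

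$$
U_\theta(p)=
\begin{cases}
(1-\theta)\displaystyle\sum_{j=1}^\infty\theta^{j-1}\ln\big(1+(1-\theta)\,p\,j\big), & \theta<1,\\[3mm]
\displaystyle\int_0^\infty e^{-x}\ln(1+px)\,dx, & \theta=1.
\end{cases} \tag{5}
$$

## III. Capacity Bounds

### A. Arbitrary Correlation

**Theorem 1.** Every Rayleigh channel satisfies, at every SNR,

$$
\bar C\le n_{\rm S}\,U_\theta(p). \tag{6}
$$

If $n_{\rm T}=n_{\rm R}$, equality holds if and only if $\mathbf H$ is parallel and its $n_{\rm T}$ diagonal entries have equal variance. In particular,

$$
C^\star=n_{\rm T}\,U_1(\eta)\qquad(n_{\rm T}=n_{\rm R}). \tag{7}
$$

If $n_{\rm T}\ne n_{\rm R}$, inequality (6) is strict.

*Proof:* See Appendix B. ∎

One maximizer in (7) is the circulant matrix whose first row has i.i.d. $\mathcal{CN}(0,1)$ entries, since the discrete Fourier transform diagonalizes it. Hence (7) remains the maximum if every entry of $\mathbf H$ is required to have unit variance.

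Theorem 1 also covers any fixed input covariance $\mathbf Q$, after replacing $\mathbf H$ by a multiple of $\mathbf H\mathbf Q^{1/2}$ and taking $\eta$ to be the resulting received SNR. If $\mathbf\Psi_{\rm T}=\mathbf I$, the received SNR depends only on $\operatorname{tr}\mathbf Q$. In that case (6) bounds the capacity with optimized input as well.

### B. Prescribed Transmit and Receive Correlation

**Theorem 2.** Every Rayleigh channel satisfies

$$
\bar C\le\frac12\sum_{i=1}^{n_{\rm T}}U_1\Big(\frac{\eta\,n_{\rm R}}{n_{\rm T}}\lambda_{{\rm T},i}\Big)+\frac12\sum_{j=1}^{n_{\rm R}}U_1(\eta\,\lambda_{{\rm R},j}), \tag{8}
$$

with equality if and only if $\mathbf H$ is parallel.

*Proof:* See Appendix B. ∎

Suppose that $n_{\rm T}=n_{\rm R}$ and that $\mathbf\Psi_{\rm T}$ and $\mathbf\Psi_{\rm R}$ have the same eigenvalues $\lambda_i$, as for two identical arrays in like surroundings. Taking $\mathbf U$ and $\mathbf V$ in Definition 1 to be their eigenvector matrices gives a parallel channel with these correlation matrices. The largest capacity compatible with $\mathbf\Psi_{\rm T}$ and $\mathbf\Psi_{\rm R}$ is therefore exactly $\sum_iU_1(\eta\lambda_i)$.

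### C. Optimal Correlation for Unequal Arrays

When $n_{\rm L}=k\,n_{\rm S}$, the obvious analogue of a parallel channel consists of $n_{\rm S}$ disjoint diversity branches with $k$ antennas each. We call it the *disjoint channel*. For $k>1$, the following construction does better.

**Definition 3 (Polynomial Channel).** Let $\mathcal P_q$ be the space of homogeneous polynomials of degree $q$ in $z_1,\dots,z_d$, with orthonormal basis $z^\alpha/\sqrt{\alpha!}$, $|\alpha|=q$. The $(d,q)$ *polynomial channel* is the matrix of the creation operator

$$
\mathcal P_q\to\mathcal P_{q+1},\qquad f\mapsto(g_1z_1+\dots+g_dz_d)\,f,
$$

scaled to satisfy (3) and transposed if $n_{\rm T}>n_{\rm R}$.

Its dimensions are $n_{\rm S}=\binom{q+d-1}{d-1}$ and $n_{\rm L}=\binom{q+d}{d-1}$, so that $\theta=(q+1)/(q+d)$. For example, the $(2,1)$ channel is

$$
\mathbf H=\begin{bmatrix}\sqrt2\,g_1&0\\ g_2&g_1\\ 0&\sqrt2\,g_2\end{bmatrix}. \tag{9}
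$$

**Lemma 1.** Let $\xi^{(d,q)}$ be one of the $n_{\rm S}$ squared singular values of the $(d,q)$ polynomial channel, chosen uniformly and normalized to unit mean. Then, in distribution,

$$
\xi^{(d,q)}=\frac{\|\mathbf g\|^2\,(1+N')}{q+d},\qquad
\Pr\{N'\ge j\}=\prod_{i=0}^{j-1}\frac{q-i}{q+d-1-i}\quad(0\le j\le q), \tag{10}
$$

where $N'\in\{0,\dots,q\}$ is independent of $\mathbf g=(g_1,\dots,g_d)$. If $d,q\to\infty$ with $q/(q+d)\to\theta\in(0,1)$, then $\mathbb E\ln(1+p\,\xi^{(d,q)})\to U_\theta(p)$.

*Proof:* The inner product on $\mathcal P_q$ is the $L^2$ inner product of the standard Gaussian measure on $\mathbb C^d$. It is invariant under unitary changes of variables, so we may take $\mathbf g=(\|\mathbf g\|,0,\dots,0)$.

Multiplication by $z_1$ sends the basis vector with index $\alpha$ to $\sqrt{\alpha_1+1}$ times a basis vector of $\mathcal P_{q+1}$, and distinct indices have distinct images. Before scaling, the squared singular values are thus $\|\mathbf g\|^2(\alpha_1+1)$. The fraction of indices with $\alpha_1\ge j$ is

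$$
\binom{q-j+d-1}{d-1}\Big/\binom{q+d-1}{d-1},
$$

which is the product in (10). By symmetry, the average of $\alpha_1$ is $q/d$. The mean squared singular value is therefore $d(1+q/d)=q+d$, and (10) follows.

In the limit, $\Pr\{N'\ge j\}\to\theta^j$ and $\|\mathbf g\|^2/(q+d)\to1-\theta$ in probability. Hence $\xi^{(d,q)}\to\xi_\theta$ in distribution. The inequality $\ln^2(1+x)\le x$ gives uniform integrability, so the expectations converge. ∎

**Theorem 3.** Fix $p>0$, and let $n_{\rm S}\to\infty$ with $n_{\rm S}/n_{\rm L}\to\theta\in(0,1)$. Then

$$
\frac{C^\star}{n_{\rm S}}\to U_\theta(p). \tag{11}
$$

*Proof:* The upper bound follows from Theorem 1 and the continuity of (5) in $\theta\in(0,1)$.

For the lower bound, fix a $(d,q)$ polynomial channel with dimensions $n_0\le m_0$. Place

$$
B=\min\{\lfloor n_{\rm S}/n_0\rfloor,\lfloor n_{\rm L}/m_0\rfloor\}
$$

independent copies of it along the diagonal, fill the rest with zeros, and scale to satisfy (3). The mean SNR per used eigenmode is at least $p$, so

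$$
\liminf\frac{C^\star}{n_{\rm S}}\ge\min\Big\{1,\frac{n_0}{m_0\theta}\Big\}\,\mathbb E\ln\big(1+p\,\xi^{(d,q)}\big).
$$

Now let $d,q\to\infty$ with $n_0/m_0\to\theta$, and apply Lemma 1. ∎

The same sequence of channels is thus asymptotically optimal at all SNRs.

### D. Worst Correlation

For completeness, we record the opposite extreme. The argument follows the fourth-moment approach and the antisymmetric example used for the trace norm in [19].

**Theorem 4.** Let $\kappa=n_{\rm T}^{-2}\operatorname{tr}\mathbf\Psi_{\rm T}^2+n_{\rm R}^{-2}\operatorname{tr}\mathbf\Psi_{\rm R}^2$. Every Rayleigh channel satisfies

$$
\bar C\ge\kappa^{-1}\ln(1+\kappa\,\eta\,n_{\rm R}). \tag{12}
$$

For all integers $0\le q<d$, there is a channel with $n_{\rm T}=\binom dq$, $n_{\rm R}=\binom d{q+1}$, $\mathbf\Psi_{\rm T}=\mathbf I$, and $\mathbf\Psi_{\rm R}=\mathbf I$ whose capacity is at most $1+1/d$ times the right side of (12), at every SNR.

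*Proof:* Let $\mathbf G=\sqrt{\eta/n_{\rm T}}\,\mathbf H$, so that $P=\eta n_{\rm R}$, and let $x_l$ be the eigenvalues of $\mathbf G^\dagger\mathbf G$. Wick's formula gives

$$
\mathbb E\sum_lx_l^2=\operatorname{tr}\mathbf\Psi^2+\operatorname{tr}\tilde{\mathbf\Psi}^2=\kappa P^2.
$$

The probability measure $\nu=P^{-1}\mathbb E\sum_lx_l\delta_{x_l}$ therefore has mean $\kappa P$. The function $x^{-1}\ln(1+x)=\int_0^1(1+tx)^{-1}dt$ is convex, and $\bar C=P\int x^{-1}\ln(1+x)\,d\nu$. Jensen's inequality yields (12).

For the example, let $\mathbf H$ be a multiple of the map $\omega\mapsto\mathbf g\wedge\omega$ from $\Lambda^q\mathbb C^d$ to $\Lambda^{q+1}\mathbb C^d$. Before scaling, the two matrices in (2) are $(d-q)\mathbf I$ and $(q+1)\mathbf I$. Hence both correlation matrices are identities and $\kappa=1/n_{\rm T}+1/n_{\rm R}$. The map has rank

$$
r=\binom{d-1}{q}=\Big(1+\frac1d\Big)\kappa^{-1}.
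$$

Jensen's inequality gives $\bar C\le r\ln(1+P/r)\le r\ln(1+\kappa P)$. ∎

## IV. Effect of Correlation at High SNR

For a channel of full rank, define the *offset* as the limit of $\bar C/n_{\rm S}-\ln p$ as $\eta\to\infty$. It is the change in capacity per eigenmode relative to an unfaded channel with equal singular values. By Theorem 1, no offset exceeds

$$
\mathbb E\ln\xi_\theta=
\begin{cases}
\ln(1-\theta)+\displaystyle\sum_{j=1}^\infty\theta^j\ln\Big(1+\frac1j\Big), & \theta<1,\\[2mm]
-\gamma, & \theta=1.
\end{cases} \tag{13}
$$

For comparison, the i.i.d. channel has offset

$$
\frac1{n_{\rm S}}\sum_{\ell=0}^{n_{\rm S}-1}\psi(n_{\rm L}-\ell)-\ln n_{\rm L}, \tag{14}
$$

which tends to $-1-\frac{1-\theta}{\theta}\ln(1-\theta)$ for large arrays. The disjoint channel has offset $\psi(k)-\ln k$. These expressions lead to the following observations.

- For $n\times n$ channels, the largest high-SNR gain over i.i.d. fading is exactly $n(\ln n-\gamma)-\sum_{\ell=1}^n\psi(\ell)$. Per antenna, it tends to $1-\gamma\approx0.423$ nats as $n\to\infty$, which corresponds to $1.84$ dB.

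- For $n\times n$ Kronecker channels, correlation changes the high-SNR capacity by $\ln\det(\mathbf\Psi_{\rm T}\mathbf\Psi_{\rm R})$ [6]. If the two matrices are nonsingular and have the same spectrum, the best channel compatible with them has capacity
$$
n\ln\eta-n\gamma+\tfrac12\ln\det(\mathbf\Psi_{\rm T}\mathbf\Psi_{\rm R})+o(1).
$$
Its correlation penalty is thus exactly *half* of the Kronecker penalty.

- As $\theta\to0$, the offset of both the i.i.d. and the disjoint channel is $-\theta/2+O(\theta^2)$, whereas (13) is $-(1-\ln2)\theta+O(\theta^2)$. The best correlation removes about $39\%$ of the fading loss, while splitting into branches removes none of it to first order.

- Nonsingular correlation matrices guarantee the full multiplexing gain in the Kronecker model [6], but not in general. By Theorem 4, identity correlation matrices guarantee only $n_{\rm T}n_{\rm R}/(n_{\rm T}+n_{\rm R})$, and this value is asymptotically tight.

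## V. Numerical Results

### A. Equal Arrays

Take $n_{\rm T}=n_{\rm R}=4$ and $\eta=15$ dB. The i.i.d. capacity is $11.25$ nats/s/Hz [6], and (7) gives $C^\star\approx12.01$ nats/s/Hz. No form of correlation can therefore gain more than about $7\%$. If $\mathbf\Psi_{\rm T}=\mathbf\Psi_{\rm R}=\mathbf I$, then (12) shows that the capacity is at least $8.32$ nats/s/Hz.

### B. Unequal Arrays

Table I lists offsets computed from (10), (13), and (14). The $3\times6$ polynomial channel, with $(d,q)=(3,1)$, already outperforms the disjoint channel. The small channel (9) recovers more than half of the gap between i.i.d. fading and the upper bound.

**Table I.** High-SNR offsets in nats per eigenmode.

| $n_{\rm S}\times n_{\rm L}$ | i.i.d. | Disjoint | Polynomial | Bound (13) |
|---|---|---|---|---|
| $2\times2$ | $-0.770$ | $-0.577$ | n/a | $-0.577$ |
| $2\times3$ | $-0.426$ | n/a | $-0.329$ | $-0.270$ |
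| $3\times6$ | $-0.302$ | $-0.270$ | $-0.232$ | $-0.185$ |
| large, $\theta=1$ | $-1$ | $-0.577$ | n/a | $-0.577$ |
| large, $\theta=1/2$ | $-0.307$ | $-0.270$ | $-0.185$ | $-0.185$ |
| large, $\theta=1/4$ | $-0.137$ | $-0.130$ | $-0.083$ | $-0.083$ |

## VI. Conclusions

We have found the limit of what spatial correlation can contribute to the ergodic capacity of a Rayleigh-fading MIMO channel. For equal arrays, the maximum is that of parallel scalar channels, at every size and every SNR (Theorem 1). For unequal arrays, the maximum per antenna converges to the capacity of a geometric eigenvalue law, which polynomial channels approach (Theorem 3). Theorems 2 and 4 delimit the capacities compatible with given transmit and receive correlation matrices.

Two questions remain open: the exact maximum for unequal arrays of finite size, and the corresponding problem for outage capacity.

## Appendix A: Integral Identities

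Define the entire functions

$$
\phi(x)=\frac{1-e^{-x}}{x},\qquad \operatorname{Ein}(x)=\int_0^x\phi(t)\,dt.
$$

For $x\ge0$ we have $0\le\operatorname{Ein}(x)\le x$ and

$$
\ln(1+x)=\int_0^\infty e^{-\lambda}\operatorname{Ein}(\lambda x)\,d\lambda. \tag{15}
$$

Indeed, both sides of (15) vanish at $x=0$ and have derivative $1/(1+x)$.

For real $c$, define the positive numbers

$$
a(c)=\int_0^1t\,e^{(1-t)c}\,dt=\frac{e^c-1-c}{c^2},\qquad
b(c)=\int_0^1(1-t)\,e^{-tc}\,dt=\frac{e^{-c}-1+c}{c^2}, \tag{16}
$$

with $a(0)=b(0)=1/2$. For $0<t<1$, the weighted arithmetic–geometric mean inequality gives

$$
e^{-tx-(1-t)y}=\big(e^{-x+(1-t)c}\big)^t\big(e^{-y-tc}\big)^{1-t}\le t\,e^{-x+(1-t)c}+(1-t)\,e^{-y-tc}.
$$

Integrating over $t$, we obtain

$$
\int_0^1e^{-tx-(1-t)y}\,dt\le a(c)\,e^{-x}+b(c)\,e^{-y}, \tag{17}
$$

with equality if and only if $x=y+c$.

## Appendix B: Proofs of Theorems 1 and 2

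Let $\mathbf G\ne\mathbf0$ be an $m\times n$ matrix of the form (1), and keep the notation (2). Put

$$
\mathbf X=\mathbf G^\dagger\mathbf G,\qquad\mathbf Y=\mathbf G\mathbf G^\dagger,\qquad
F(\mathbf G)=\mathbb E\operatorname{tr}\operatorname{Ein}(\mathbf X).
$$

By (15) and Tonelli's theorem,

$$
\mathbb E\ln\det(\mathbf I+\mathbf X)=\int_0^\infty e^{-\lambda}F(\sqrt\lambda\,\mathbf G)\,d\lambda. \tag{18}
$$

It therefore suffices to bound $F$. We first derive an inequality by integration by parts, and then recognize it as a bound on the derivative of $F$ along a flow.

**Lemma 2.** For every real $c$, the quantity

$$
s(\mathbf G,c)=a(c)\,\mathbb E\operatorname{tr}\big(\mathbf\Psi e^{-\mathbf X}\big)+b(c)\,\mathbb E\operatorname{tr}\big(\tilde{\mathbf\Psi}e^{-\mathbf Y}\big)-\mathbb E\operatorname{tr}\big(\mathbf I-e^{-\mathbf X}\big)
$$

is nonnegative. If it vanishes, then

$$
\mathbf A_i\mathbf X=\mathbf Y\mathbf A_i+c\,\mathbf A_i\quad\text{for all }i\text{ and all }\mathbf g\in\mathbb C^d. \tag{19}
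$$

*Proof:* We have

$$
\operatorname{tr}(\mathbf I-e^{-\mathbf X})=\sum_i\bar g_i\operatorname{tr}\big(\mathbf A_i^\dagger\mathbf G\,\phi(\mathbf X)\big).
$$

We apply the Gaussian identity $\mathbb E\{\bar g_if\}=\mathbb E\{\partial f/\partial g_i\}$. The Wirtinger derivative $\partial/\partial g_i$ treats $\mathbf G^\dagger$ as a constant, so

$$
\frac{\partial}{\partial g_i}\,\mathbf G\mathbf X^j=\sum_{r=0}^j\mathbf Y^r\mathbf A_i\mathbf X^{j-r}.
$$

Let $\mathbf v_l$ and $\mathbf w_k$ be orthonormal eigenbases of $\mathbf X$ and $\mathbf Y$, with eigenvalues $x_l$ and $y_k$. In these bases, the last sum multiplies the entry $\mathbf w_k^\dagger\mathbf A_i\mathbf v_l$ by the divided difference of $x^{j+1}$ at $(x_l,y_k)$. Summing the power series of $\phi$, we find that $\partial(\mathbf G\phi(\mathbf X))/\partial g_i$ multiplies the same entry by the divided difference of $x\phi(x)=1-e^{-x}$. That divided difference is

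$$
\int_0^1e^{-tx_l-(1-t)y_k}\,dt.
$$

It lies in $[0,1]$, and $\mathbf G\phi(\mathbf X)$ is bounded, so the integration by parts is justified. With $\pi_{kl}=\sum_i|\mathbf w_k^\dagger\mathbf A_i\mathbf v_l|^2$, we obtain

$$
\mathbb E\operatorname{tr}(\mathbf I-e^{-\mathbf X})=\mathbb E\sum_{k,l}\pi_{kl}\int_0^1e^{-tx_l-(1-t)y_k}\,dt.
$$

Now apply (17), and note that

$$
\sum_k\pi_{kl}=\mathbf v_l^\dagger\mathbf\Psi\mathbf v_l,\qquad
\sum_l\pi_{kl}=\mathbf w_k^\dagger\tilde{\mathbf\Psi}\mathbf w_k.
$$

This proves $s\ge0$.

If $s=0$, then almost surely $x_l=y_k+c$ whenever $\pi_{kl}>0$. This is (19) for almost every $\mathbf g$, and continuity extends it to every $\mathbf g$. ∎

**Lemma 3.** Fix $\beta\ge0$, and let the coefficients in (1) evolve for $u\ge0$ according to

$$
\frac{d\mathbf A_i}{du}=-\frac12\big(\mathbf A_i+a\,\mathbf A_i\mathbf\Psi+b\,\tilde{\mathbf\Psi}\mathbf A_i\big). \tag{20}
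$$

Here $\mathbf\Psi$, $\tilde{\mathbf\Psi}$, and $P$ are computed from the current coefficients, and $a=a(c)$, $b=b(c)$ with $c=\beta P$. The solution exists for all $u\ge0$, and $P$ and $F$ tend to zero as $u\to\infty$. Moreover,

$$
\frac{dP}{du}\le-P\Big(1+\frac{aP}{n}+\frac{bP}{m}\Big),\qquad
\frac{dF}{du}=s(\mathbf G,c)-(a+b)P. \tag{21}
$$

*Proof:* Since $P=\sum_i\|\mathbf A_i\|^2$, equation (20) gives

$$
\frac{dP}{du}=-P-a\operatorname{tr}\mathbf\Psi^2-b\operatorname{tr}\tilde{\mathbf\Psi}^2.
$$

The first part of (21) follows from $\operatorname{tr}\mathbf\Psi^2\ge P^2/n$ and $\operatorname{tr}\tilde{\mathbf\Psi}^2\ge P^2/m$. The right side of (20) is smooth and the coefficients stay bounded, so the solution is global. Also $0\le F\le P\le P(0)e^{-u}$.

Next, (20) implies

$$
\frac{d\mathbf X}{du}=-\mathbf X-\frac a2(\mathbf X\mathbf\Psi+\mathbf\Psi\mathbf X)-b\,\mathbf G^\dagger\tilde{\mathbf\Psi}\mathbf G.
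$$

Because $\phi$ is bounded on $[0,\infty)$, we may differentiate under the expectation to get $dF/du=\mathbb E\operatorname{tr}(\phi(\mathbf X)\,d\mathbf X/du)$. Using $\mathbf X\phi(\mathbf X)=\mathbf I-e^{-\mathbf X}$ and $\mathbf G\phi(\mathbf X)\mathbf G^\dagger=\mathbf I-e^{-\mathbf Y}$, we find

$$
\frac{dF}{du}=-\mathbb E\operatorname{tr}(\mathbf I-e^{-\mathbf X})-a\,\mathbb E\operatorname{tr}\big(\mathbf\Psi(\mathbf I-e^{-\mathbf X})\big)-b\,\mathbb E\operatorname{tr}\big(\tilde{\mathbf\Psi}(\mathbf I-e^{-\mathbf Y})\big).
$$

This is the second part of (21). ∎

We prove Theorem 2 first, since it contains the square case of Theorem 1.

*Proof of Theorem 2:* Run (20) with $\beta=0$, so that $a=b=1/2$, and put

$$
W=\tfrac12\ln\det(\mathbf I+\mathbf\Psi)+\tfrac12\ln\det(\mathbf I+\tilde{\mathbf\Psi}).
$$

At a given $u$, work in eigenbases of $\mathbf I+\mathbf\Psi$ and $\mathbf I+\tilde{\mathbf\Psi}$, with eigenvalues $\sigma_l$ and $\tilde\sigma_k$. Equation (20) then reads

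$$
\frac{d(\mathbf A_i)_{kl}}{du}=-\frac{\sigma_l+\tilde\sigma_k}{4}\,(\mathbf A_i)_{kl}.
$$

Hence

$$
\frac{dW}{du}=-\frac14\sum_{i,k,l}|(\mathbf A_i)_{kl}|^2\,(\sigma_l+\tilde\sigma_k)\Big(\frac1{\sigma_l}+\frac1{\tilde\sigma_k}\Big)\le-P.
$$

Together with (21), this gives $d(F-W)/du\ge s(\mathbf G,0)\ge0$. Since $F-W\to0$ as $u\to\infty$, we conclude that at $u=0$

$$
F(\mathbf G)\le\tfrac12\ln\det(\mathbf I+\mathbf\Psi)+\tfrac12\ln\det(\mathbf I+\tilde{\mathbf\Psi}), \tag{22}
$$

and that equality forces $s(\mathbf G,0)=0$. Apply (22) to $\sqrt\lambda\,\mathbf G$ with $\mathbf G=\sqrt{\eta/n_{\rm T}}\,\mathbf H$, and integrate as in (18). The result is (8).

A parallel channel attains (8). Its capacity is $\sum_lU_1(\tau_l)$, where the $\tau_l$ are the variances of the diagonal entries of $\mathbf G$, and the nonzero $\tau_l$ are the nonzero eigenvalues of both $\mathbf\Psi$ and $\tilde{\mathbf\Psi}$.

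Conversely, suppose that (8) is an equality. Then so is (22) for $\sqrt\lambda\,\mathbf G$, for some $\lambda>0$. By Lemma 2, $\mathbf A_i\mathbf X=\mathbf Y\mathbf A_i$ for all $\mathbf g$. Comparing the coefficients of $\bar g_kg_j$ gives

$$
\mathbf A_i\mathbf A_k^\dagger\mathbf A_j=\mathbf A_j\mathbf A_k^\dagger\mathbf A_i\qquad\text{for all }i,j,k. \tag{23}
$$

Using (23) and then its adjoint, we get

$$
(\mathbf A_l^\dagger\mathbf A_i)(\mathbf A_k^\dagger\mathbf A_j)=\mathbf A_l^\dagger\mathbf A_j\mathbf A_k^\dagger\mathbf A_i=(\mathbf A_k^\dagger\mathbf A_j)(\mathbf A_l^\dagger\mathbf A_i).
$$

The matrices $\mathbf A_k^\dagger\mathbf A_j$ thus form a commuting family closed under adjoints. They have a common orthonormal eigenbasis $\mathbf v_1,\dots,\mathbf v_n$, and the spaces $E_l=\operatorname{span}_i\{\mathbf A_i\mathbf v_l\}$ are mutually orthogonal.

Applying (23) with $k=i$ to $\mathbf v_l$ gives

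$$
(\mathbf v_l^\dagger\mathbf A_i^\dagger\mathbf A_j\mathbf v_l)\,\mathbf A_i\mathbf v_l=\|\mathbf A_i\mathbf v_l\|^2\,\mathbf A_j\mathbf v_l.
$$

Each $E_l$ therefore has dimension at most one, and $\mathbf G$ is parallel. ∎

*Proof of Theorem 1:* If $n_{\rm T}=n_{\rm R}$, the eigenvalues of each correlation matrix have mean one. Since $U_1$ is strictly concave, the right side of (8) is at most $n_{\rm T}U_1(\eta)$, with equality if and only if $\mathbf\Psi_{\rm T}=\mathbf\Psi_{\rm R}=\mathbf I$. Both (6) and its equality condition follow from Theorem 2.

Now let $n=n_{\rm S}<m=n_{\rm L}$. Take $\mathbf G=\sqrt{\eta/n_{\rm T}}\,\mathbf H$ or its conjugate transpose, whichever is $m\times n$. Its power is $P=np$. Run (20) with $\beta=1/n-1/m$, so that

$$
\frac Pn=\frac{c}{1-\theta},\qquad\frac Pm=\frac{\theta c}{1-\theta}.
$$

Define

$$
V(P)=n\,\mathbb E\operatorname{Ein}\Big(\frac Pn\,\xi_\theta\Big)=n\,\mathbb E\operatorname{Ein}\big(c(1+N)\big).
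$$

Since $\mathbb E\,e^{-c(1+N)}=(1-\theta)e^{-c}/(1-\theta e^{-c})$, we have

$$
V'(P)=\frac nP\Big(1-\mathbb E\,e^{-c(1+N)}\Big)=\frac{(1-\theta)(1-e^{-c})}{c\,(1-\theta e^{-c})}>0.
$$

On the other hand, (16) gives

$$
1+\frac{aP}{n}+\frac{bP}{m}=\frac{e^c-1-\theta(1-e^{-c})}{(1-\theta)\,c}=\frac{(e^c-1)(1-\theta e^{-c})}{(1-\theta)\,c}.
$$

Multiplying the last two expressions, we obtain

$$
V'(P)\Big(1+\frac{aP}{n}+\frac{bP}{m}\Big)=\frac{e^c-2+e^{-c}}{c^2}=a+b. \tag{24}
$$

By (21) and (24),

$$
\frac{d}{du}\big(F-V(P)\big)\ge s(\mathbf G,c)\ge0.
$$

At $u=0$, the term $s(\mathbf G,c)$ is strictly positive. Otherwise (19) with $\mathbf g=\mathbf0$ would give $c\,\mathbf A_i=\mathbf0$ for all $i$, contradicting $P>0$. Since $F-V(P)\to0$ as $u\to\infty$, it follows that $F(\mathbf G)<V(P)$ at $u=0$.

Finally, apply this inequality to $\sqrt\lambda\,\mathbf G$ and use (18) and (15):

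$$
\bar C<n\int_0^\infty e^{-\lambda}\,\mathbb E\operatorname{Ein}(\lambda p\,\xi_\theta)\,d\lambda=n\,U_\theta(p).\qquad∎
$$

## References

[1] G. J. Foschini and M. J. Gans, "On limits of wireless communications in a fading environment when using multiple antennas," *Wireless Pers. Commun.*, vol. 6, 1998.

[2] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *Eur. Trans. Telecommun.*, vol. 10, 1999.

[3] D.-S. Shiu, G. J. Foschini, M. J. Gans, and J. M. Kahn, "Fading correlation and its effect on the capacity of multielement antenna systems," *IEEE Trans. Commun.*, vol. 48, 2000.

[4] C.-N. Chuah, D. N. C. Tse, J. M. Kahn, and R. A. Valenzuela, "Capacity scaling in MIMO wireless systems under correlated fading," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] E. Jorswieck and H. Boche, "Majorization and matrix-monotone functions in wireless communications," *Found. Trends Commun. Inf. Theory*, vol. 3, 2007.

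[6] H. Shin, M. Z. Win, J. H. Lee, and M. Chiani, "On the capacity of doubly correlated MIMO channels," *IEEE Trans. Wireless Commun.*, vol. 5, 2006; arXiv:cs/0509075.

[7] H. Özcelik, M. Herdin, W. Weichselberger, J. Wallace, and E. Bonek, "Deficiencies of 'Kronecker' MIMO radio channel model," *Electron. Lett.*, vol. 39, 2003.

[8] W. Weichselberger, M. Herdin, H. Özcelik, and E. Bonek, "A stochastic MIMO channel model with joint correlation of both link ends," *IEEE Trans. Wireless Commun.*, vol. 5, 2006.

[9] V. Raghavan, J. H. Kotecha, and A. M. Sayeed, "Why does the Kronecker model result in misleading capacity estimates?" *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[10] C. Oestges and A. J. Paulraj, "Beneficial impact of channel correlations on MIMO capacity," *Electron. Lett.*, vol. 40, 2004.

[11] H. Özcelik and C. Oestges, "Some remarkable properties of diagonally correlated MIMO channels," *IEEE Trans. Veh. Technol.*, vol. 54, 2005.

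[12] A. M. Tulino, A. Lozano, and S. Verdú, "Impact of antenna correlation on the capacity of multiantenna channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[13] T. L. Nguyen, Z. J. Haas, C. Abou-Rjeily, and G. Kaddoum, "New approximations of non-separable MIMO channels by separable channels for accurate ergodic capacity analysis," arXiv:2608.15427, 2026.

[14] Z. Zhuang, A. Tang, X. Zhang, D. Xu, and S. Song, "A unified framework for characterizing general MIMO channels," arXiv:2610.08932, 2026.

[15] U. Haagerup and S. Thorbjørnsen, "A new application of random matrices: $\mathrm{Ext}(C^*_{\rm red}(F_2))$ is not a group," *Ann. Math.*, vol. 162, 2005.

[16] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, "A new approach for mutual information analysis of large dimensional multi-antenna channels," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[17] T. C. Kwok, L. C. Lau, Y. T. Lee, and A. Ramachandran, "The Paulsen problem, continuous operator scaling, and smoothed analysis," in *Proc. ACM STOC*, 2018.

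[18] A. Buchholz, "Operator Khintchine inequality in non-commutative probability," *Math. Ann.*, vol. 319, 2001.

[19] U. Haagerup and M. Musat, "On the best constants in noncommutative Khintchine-type inequalities," *J. Funct. Anal.*, vol. 250, 2007.
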